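# The directed percolation inverse problem: quasi-polynomial on random networks, hard in the worst case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directed percolation inverse problem asks for a placement of diodes that reproduces an incomplete table of which nodes can send current to which. Deyo proposed a heuristic for it and tested it on random bipartite networks. We give an algorithm that provably solves such random instances in quasi-polynomial time, with probability tending to one. The guarantee holds for every fixed fraction of hidden data and every diode density outside an arbitrarily narrow window around the percolation threshold. We also bound the worst case from both sides. Any wiring of $n$ nodes can be solved in time $2^{n^2/8+O(n\log n)}$. Under the Satisfiability Hypothesis, time $2^{O(n^{2-\delta})}$ is impossible for every $\delta>0$, even on complete bipartite networks with half of the data hidden.

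## I. Introduction

Percolation theory usually starts from a network and asks where flow can go [1]. Diodes make the answer depend on direction [2]. The inverse question starts from observations of the flow and asks for the network.

Deyo [3] posed the following version. The wires among $n$ nodes are known. Each wire gives two arcs, and each arc is either open or blocked by a diode. A table has one entry for each of the $n(n-1)$ ordered pairs $(x,y)$, of one of three kinds:

- *current*, meaning that some open path leads from $x$ to $y$;
- *no current*, meaning that none does;
- *hidden*, which imposes no condition.

Let $P$ and $F$ be the sets of pairs of the first two kinds, and let $h$ count the hidden entries. A *solution* is any choice of open arcs that agrees with the table.

Deyo applied divide-and-concur [4] to complete bipartite networks with random diodes, half of the table hidden, and $n\le10$. The method was much faster than trying all $2^{n^2/2}$ configurations. However, one iteration may examine factorially many paths, and no bound on the number of iterations is known. We replace this empirical speed-up by a proved quasi-polynomial bound (Theorem 1). We then determine the worst-case exponent, conditionally, as a function of the amount of hidden data (Theorems 2 and 3).

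We know of no earlier guarantees for this problem beyond the easy cases treated in [3]. Nearby work concerns learning a graph from adaptive path queries [5], exact graph learning with reachability constraints [6], cuts that preserve one connection while destroying another [7], and the hardness of reconstruction from epidemic data [8].

Our proofs borrow Karp's exploration of random digraphs [9], the tree counting of Aizenman and Newman [10], and Beck's idea of confining exhaustive search to small clusters [11]. The lower bound uses Beneš routing [12], which Curticapean et al. [13] also used for conditional lower bounds.

## II. Algorithm

In this section the wiring is complete bipartite, with $m=n/2$ nodes on each side. Each arc is open independently with probability $p=c/m$, and each entry is hidden independently with probability $q$. This is Deyo's ensemble with binomial, rather than fixed, numbers of diodes and hidden entries. We write $x\le y$ for reachability in the true network, the one that generated the data.

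A *witness* for a same-side pair $(u,v)$ in a preorder $\preceq$ is a node $w$ on the other side with $u\preceq w\preceq v$. Suppose that $\preceq$ contains $P$, avoids $F$, and has a witness for every same-side pair in $P$. Opening the arcs $x\to y$ with $x\preceq y$ then gives a solution. Conversely, the reachability relation of any solution has these three properties.

The task is therefore to find witnesses, and they need not be the true ones. For most pairs, the hidden entries let an otherwise idle node do the job. The remaining pairs lie in small clusters, which we search exhaustively. We use the parameters

$$\ell=\lceil\ln^2n\rceil,\quad \tau=\lceil(\ln\ln n)^2\rceil,\quad t=\tau^2,\quad T=\lceil\ln\ln\ln n\rceil,\quad \nu=ne^{-2c}.$$

**Setting aside the giant component.** A node is *out-large* if it reaches more than $\ell$ nodes, counting itself, and *in-large* if more than $\ell$ nodes reach it. Nodes that are both form the *core*. Every other node has one of three *classes*, ranked in this order: out-large only, neither, in-large only. Its *type* is its class together with its side.

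A pair $(x,y)$ is *bulk* if $x$ is out-large and $y$ is in-large. An *order* is a preorder that contains all bulk pairs and satisfies the following whenever $x\preceq y$: if $y$ is out-large then so is $x$, and if $x$ is in-large then so is $y$. In any order,

$$x\preceq y\preceq z\ \text{ and }\ (x,z)\text{ not bulk}\quad\Longrightarrow\quad (x,y),\ (y,z)\text{ not bulk}.\tag{1}$$

A *link* is a non-bulk pair $(x,y)$ with $x\preceq y$ and $x\ne y$. Let $Q$ be the smallest order containing $P$, and let $\Gamma$ be the undirected graph of its links.

**Demands.** A *demand* is a non-bulk same-side pair $(u,v)\in P$. Its type is that of a node on the other side which is out-large exactly when $u$ is, and in-large exactly when $v$ is. To *serve* the demand with a node $z$ of this type is to add $u\preceq z\preceq v$ and close transitively. The result is again an order.

If $z$ had no links, the new links are $A\times\{z\}$ and $\{z\}\times B$, where

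$$A=\{a\preceq u:(a,v)\text{ not bulk}\},\qquad B=\{b\succeq v:(u,b)\text{ not bulk}\}.$$

We call $(A,B)$ the demand's *slot* and $|A|+|B|$ its *width*. A node outside the core with no links in $Q$ is *spare*. A demand $(u,v)$ is *plain* if $(v,u)\notin Q$ and every node within $\Gamma$-distance two of $u$ has fewer than $T$ links in $Q$.

**Plans.** A node is *busy* if it has at least $\tau$ links in $Q$. Join two busy nodes if their $\Gamma$-distance is at most six, and call the resulting components *clusters*. Let $C^r$ be the set of nodes within $\Gamma$-distance $r$ of a cluster $C$. A demand *belongs* to $C$ if it has an end in $C^1$.

Given an order, a *bundle* is a set of demands of one type, belonging to one cluster, such that $u\preceq v'$ for any two members $(u,v)$ and $(u',v')$. Its slot is $(\bigcup A,\bigcup B)$. Serving a whole bundle with one unused spare node creates no new pairs among the other nodes.

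A *plan* consists of an order and a family of disjoint bundles such that:

- the order avoids $F$ and is generated by $Q$ and some added pairs, each inside one cluster;
- every demand has a witness, lies in a bundle, or has width at most $t$.

To price a plan, serve each bundle with its own new, virtual node. The bundle's *load* is the number of links at that node. The plan's *cost* is $\sum q^{-\mathrm{load}}$, summed over bundles. The reason for this price is that a given spare node fits a bundle with probability about $q^{\mathrm{load}}$.

**The steps.** Divide the nodes by label into three *pools*, each holding about a third of each side. Below, a spare node always has the required type and is used only if no pair of $F$ results.

1. Declare $x$ out-large if at least $\ell$ pairs of $P$ start at $x$, and in-large if at least $\ell$ end there. Compute $Q$. If $c>0.4\ln n$, go to step 6.
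2. Give up if some node has $\ell$ or more links in $Q$, or some cluster has more than $\ell^3$ nodes. Otherwise find a cheapest plan, one cluster at a time, and adopt its order.
3. In decreasing order of load, serve each bundle with an unused spare node from pool 1.
4. Group the demands that have neither a witness in the plan nor a bundle. Plain ones are grouped by type and by the value of $|A|$ in $Q$, with capacity $M=T^2$. The others are grouped by type, with capacity $M=1$. Allot $\lceil g/M\rceil+\lceil\nu^{0.9}\rceil$ spare nodes from pool 2 to a group of $g$ demands. As long as possible, serve an unserved demand with a node allotted to its group that serves fewer than $M$ demands.
5. Serve each leftover demand with an unused spare node from pool 3.
6. Open the arcs that agree with the final order, and check the result against the table.

The algorithm also gives up if a required plan or spare node does not exist.

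## III. Guarantees

All statements in this section are proved. We report no computations.

### A. Scaling with $n$

**Theorem 1.** *Fix $\varepsilon>0$ and a rational $q\in(0,1)$. Given $c$, $q$ and the table, the algorithm of Section II runs in time $\exp(O(\ln^{12}n))$. It finds a solution with probability $1-o(1)$, uniformly over all $c\in[0,m]$ with $|c-1|\ge\varepsilon$.*

Appendices A–C give the proof. For arbitrary instances, the next result takes roughly the fourth root of the exhaustive bound $2^{n^2/2}$.

**Theorem 2.** *For any wiring and any table, a solution can be found, or shown not to exist, in time $2^{n^2/8+O(n\log n)}$.*

*Proof.* Take a solution and list its nodes by strongly connected component, in topological order. Let $S$ be the component containing the middle node. Let $V_1$ and $V_2$ be the sets of nodes before and after $S$, so that each has at most $n/2$ nodes.

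Guess this partition, the reachability preorders on $V_1$ and $V_2$, and the nodes of $V_1$ that reach $S$. There are $2^{r^2/4+O(r\log r)}$ preorders on $r$ points, by the count of partial orders in [14], and they can be listed by adding one point at a time. The number of guesses is therefore as claimed.

A guess determines reachability $\preceq$ inside $V_1\cup S$ and inside $V_2$. Within each of these two parts, open the arcs that agree with it. Open an arc $x\to y$ from the first part to the second unless some $(a,b)\in F$ has $a\preceq x$ and $y\preceq b$. Block all other arcs and test the result.

The correct guess opens every arc of the solution, so it satisfies $P$. It avoids $F$ because a path crosses between the parts at most once. ∎

### B. Hiding data

Deyo observed that difficulty peaks when part of the table is hidden. In the worst case, the governing quantity is

$$k=\min\{h,\ n(n-1)-h\}.$$

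The Satisfiability Hypothesis (SH) of Stearns and Hunt [15] asserts that there is no $\delta>0$ for which 3-SAT formulas of size $N$ can be decided in time $2^{O(N^{1-\delta})}$. Following [16], we use it in place of the exponential time hypothesis.

**Theorem 3.** *Consider complete bipartite networks with equal sides and $k\ge n$.*

*(a) Every instance can be solved in time $2^{O(k\log k)}$.*

*(b) There is a constant $a>0$ with the following property. Given $n$, $h$ and a 3-CNF formula with at most $ak/\ln^2k$ literal occurrences, one can construct in polynomial time a table with exactly $h$ hidden entries that is solvable if and only if the formula is satisfiable.*

*Proof.* For (a), one method guesses the hidden entries, blocks exactly the arcs whose entry reads "no current", and tests the result. This works for the correct guess by [3, Appendix C], and takes $2^h$ trials. A second method guesses a witness for each same-side pair in $P$ and tests the preorder generated. This takes at most $n^{n(n-1)-h}$ trials. Use whichever is faster. Part (b) is proved in Appendix D. ∎

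Deciding solvability is thus NP-complete. Suppose also that $h$ is computable from $n$ in polynomial time and $k=\Theta(n^\alpha)$, with $1<\alpha\le2$. Then time $\exp(n^{\alpha+o(1)})$ suffices, and SH excludes time $\exp(O(n^{\alpha-\delta}))$ for every $\delta>0$.

With half of the table hidden, $\alpha=2$. Under SH, factorial time is then impossible in the worst case, and the power $n^2$ in Theorem 2 is optimal. Promising that a solution exists does not help, since a solver can be run with a clock and its output checked.

### C. Number of diodes

The expected number of diodes is $n^2/2-cn$. Theorem 1 covers the whole range from $0$ to $n^2/2$, apart from an interval of length $2\varepsilon n$.

In particular, it covers the most sensitive networks, which Deyo found hardest. For fixed $c$, the probability of current between two given nodes tends to $\theta(c)^2$, where $\theta(c)$ is the survival probability of a Poisson($c$) branching process. The slope of this curve tends to zero as $c\downarrow1$ and as $c\to\infty$. Its steepest point therefore lies at a fixed $c>1$.

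## IV. Conclusion

Away from the percolation threshold, random bipartite instances can be solved in quasi-polynomial time. Under SH, the worst instances with the same wiring and the same hidden fraction need time $\exp(n^{2-o(1)})$.

Theorem 1 is asymptotic, and we make no claim about its speed on networks as small as those in [3]. We have not treated the critical window $c\to1$. Whether polynomial time suffices outside that window also remains open.

## Appendix A: Structure of the random network

In Appendices A–C we assume $|c-1|\ge\varepsilon$ and take $n$ large. Constants depend only on $\varepsilon$ and $q$, and "w.h.p." means with probability $1-o(1)$.

A *true link* is a non-bulk pair $(x,y)$ with $x\le y$ and $x\ne y$. Let $G$ be the undirected graph of true links, and let $s(x)$ count the true links at $x$. Thus $x$ has between $s(x)/2$ and $s(x)$ neighbors in $G$. For each demand $(u,v)$, fix a shortest true path from $u$ to $v$, chosen independently of the hiding. Its second node is the demand's *true witness*.

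**Claim A.1.** *The following hold w.h.p.*

*(a) If $c<1$, no node is out-large or in-large. If $c>1$, every out-large node reaches at least $n^{2/3}$ nodes, every in-large node is reached by at least $n^{2/3}$ nodes, and every bulk pair percolates.*

*(b) If $c>1$, the core has $\Omega(n)$ nodes on each side.*

*(c) If $c\le0.4\ln n$, each pool contains $\Omega(\nu)$ nodes of each type that have no true links. When $c<1$, this refers only to the middle class.*

*Proof.* (a) Search forward from $x$, processing one queued node per step. If $c<1$, the number of nodes found in $\ell$ steps is dominated by $\mathrm{Bin}(\ell m,p)$. This reaches $\ell$ with probability $e^{-\Omega(\ell)}$. The backward search is symmetric.

If $c>1$, stop when the queue is empty or holds $\lceil n^{2/3}\rceil$ nodes. During the first $n^{0.8}$ steps, the queue length dominates a random walk with increments $\mathrm{Bin}(m-\lceil 2n^{0.8}\rceil,p)-1$ and drift at least $\varepsilon/2$. By Chernoff's bound, with probability $1-e^{-\Omega(\ell)}$ the search either dies within $\ell$ steps or fills its queue.

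Now search backward from $y$ among the nodes not yet found. If $y$ is in-large and $x\not\le y$, this search cannot die within $\ell$ steps. It too fills its queue, with the same error probability.

Each queue has at least $n^{2/3}/2$ nodes on one side. If these sides differ, $\Omega(n^{4/3})$ unexamined arcs lead from the first queue to the second. If they agree, each of $\Omega(n)$ unfound nodes connects the queues independently with probability $\Omega(n^{-2/3})$. In either case the queues stay unconnected with probability $\exp(-\Omega(n^{1/3}))$. Take a union bound over $x$ and $y$.

(b) By monotonicity, take $c=1+\varepsilon$. The forward and backward searches from a node, each stopped at $\ell+1$ nodes, dominate independent supercritical branching processes. So the node is in the core with probability bounded below. The searches from two given nodes can be coupled to independent ones with probability $1-o(1)$. Apply Chebyshev's inequality.

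(c) Take a set $X$ of $\lfloor\delta m\rfloor$ nodes in one pool and on one side, where $\delta>0$ is a small constant. If $c>1$, apply (a) and (b) to a balanced subnetwork with $m-|X|$ nodes per side that avoids $X$. This gives a strongly connected set $S_0$ with $\Omega(n)$ nodes on each side.

Each node of $X$ independently has probability $\Omega(e^{-2c})$ of having no open arc. When $c>1$, the same bound holds for having a single open arc that leads to $S_0$, and for having a single open arc that comes from $S_0$. These events give nodes of the three classes without true links. Chernoff's bound applies because $\nu\ge n^{0.2}$. ∎

By (a) and Chernoff's bound, step 1 classifies all nodes correctly w.h.p. From now on we define $Q$ using the true classes. Then $\le$ is an order containing $Q$, and $\Gamma\subseteq G$.

Call a sequence $(y_0,\dots,y_J)$ *connected* if it contains at least three distinct nodes and every term after the first equals, or is adjacent in $G$ to, an earlier term.

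**Claim A.2.** *For $J\le n^{1/5}$, the expected number of connected sequences is at most $\nu(KJ)^J$, for a constant $K$. If $c>0.4\ln n$, w.h.p. there are no demands.*

*Proof.* Let $\rho$ be the extinction probability of a branching process with $\mathrm{Bin}(m-\lceil\sqrt n\rceil,p)$ offspring. It is at most the extinction probability for Poisson offspring of the same mean $c'=(1-o(1))c$. Poisson duality gives $c\rho\le\lambda$ for a constant $\lambda<1$, and $\rho\le e^{1-c'}$. Hence $c^2\rho^3=O(e^{-2.6c})$.

Fix $a$ arcs spanning at most $n^{1/4}$ nodes. Mark $b$ of these nodes, each as "not out-large" or "not in-large". Then

$$\Pr[\text{the arcs are open and the marks are correct}]\le p^a\rho^b.\tag{A1}$$

To see this, search from each marked node in turn, in the marked direction, stopping at $\ell+1$ nodes. Use only nodes that are outside the fixed set and have not been found before. Fewer than $\sqrt n$ nodes are ever excluded, and no arc is examined twice. Correct marks require every search to die, and each does so with conditional probability at most $\rho$.

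If $(x,y)$ is a true link, then $x$ is not out-large or $y$ is not in-large. So a path from $x$ to $y$ has at most $\ell$ nodes, and all of them can carry the same mark. A demand requires such a path with two arcs. The expected number of these is at most $2nc^2\rho^3$, which tends to zero for $c>0.4\ln n$.

Given a connected sequence, grow a tree from $y_0$, which can also be marked. If $y_i$ is not yet in the tree, follow a path realizing its link to an earlier term, starting from $y_i$, until the tree is met. Otherwise add a path of length zero at $y_i$.

Suppose the finished tree has $a\ge2$ arcs. There are at most $(a+J)^J/J!$ choices for the $J$ path lengths. Each path has at most $a+1$ attachment points, two directions and two marks. There are at most $m^a$ choices for the new nodes. By (A1), the expected count is at most

$$2n\rho\sum_{a\ge2}(c\rho)^a\,4^J\frac{(a+J)^{2J}}{J!}\le O(\nu)\sum_{a\ge0}\lambda^a\,4^J\frac{(a+J)^{2J}}{J!}.$$

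Choose $\eta>0$ with $\lambda e^\eta<1$. The bounds $z^{2J}\le(2J)!\,\eta^{-2J}e^{\eta z}$ and $(2J)!/J!\le(2J)^J$ finish the proof. ∎

**Claim A.3.** *Let $c\le0.4\ln n$ and $\gamma=1/(2eK)$.*

*(a) For $t-1\le r\le\ell$, the expected number of nodes with $s(x)\ge r$ is $O(\nu e^{-\gamma r})$. In particular, w.h.p. $s(x)<\ell$ for all $x$.*

*(b) W.h.p. every cluster has at most $\ell^3$ nodes.*

*(c) W.h.p. there are at most $\nu T$ demands, and only $o(\nu)$ of them are not plain.*

*Proof.* (a) Such a node starts at least $(r/2)^J/2$ connected sequences whose other terms are its neighbors. Apply Claim A.2 with $J=\lfloor\gamma r\rfloor$.

(b) Assume $s(x)<\ell$ everywhere, so that balls of radius two in $G$ have at most $\ell^2$ nodes. In a cluster of more than $\ell^3$ nodes, we can greedily choose $r=\lceil\ln n\rceil$ nodes at mutual $G$-distance at least three, each after the first within distance eight of an earlier one.

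A connected sequence with $8r$ steps passes through all of them. Their neighborhoods are disjoint and contain at least $r\tau/2$ nodes in total. So the sequence has at least $(r\tau/2)^j$ extensions by $j$ more terms. Take $j=\lfloor r\tau/(4eK)\rfloor\ge8r$. By Markov's inequality, the probability of such a configuration is at most

$$\frac{n(2Kj)^{8r+j}}{(r\tau/2)^j}\le n(2Kj)^{8r}e^{-j}=o(1).$$

(c) A demand and its true witness $w$ give a connected sequence $(u,w,v)$. The expected number of demands is therefore $O(\nu)$.

If a node $y$ within distance two of $u$ has at least $T$ links, the demand gives at least $T/2$ connected sequences $(y,y_1,u,w,v,y')$. Here $y_1$ joins $y$ to $u$, and $y'$ is any neighbor of $y$. The expected number of such demands is $O(\nu/T)$.

If $(v,u)\in Q$, then $u$ lies on a cycle whose nodes can all carry the same mark. By (A1), the expected number of such nodes is $O(\sum_a\lambda^a)=O(1)$. Each is an end of fewer than $\ell$ demands. Apply Markov's inequality to these three estimates. ∎

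## Appendix B: Finding a cheap plan

**Claim B.1.** *In any plan, every link is a link of $Q$ or has both ends in a single set $C^1$. Step 2 takes time $\exp(O(\ell^6))$.*

*Proof.* A link outside $Q$ comes from a chain that alternates pairs of $Q$ with added pairs. By (1), no step is bulk, so each $Q$-step joins equal or adjacent nodes of $\Gamma$. Hence all the added pairs come from one cluster $C$, and both ends of the chain lie in $C^1$.

Distinct clusters are at distance at least seven, so the sets $C^3$ are disjoint. The slot and the witnesses of a demand belonging to $C$ lie in $C^3$ and depend only on the pairs added in $C$. Linked virtual nodes have a common node in their slots, so they come from the same cluster. A demand belonging to no cluster has width at most $2\tau\le t$.

The constraints and the cost therefore separate over clusters. Each cluster has at most $\ell^6$ pairs and $\ell^5$ demands, which gives $\exp(O(\ell^6))$ choices. ∎

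**Claim B.2.** *If $c\le0.4\ln n$, w.h.p. some plan has cost at most $\nu e^{-\gamma t/4}$.*

*Proof.* We build a plan from the true network and bound its expected cost.

*The plan.* Let $\preceq$ be generated by $Q$ and all true pairs $x\le y$ inside clusters. It is contained in $\le$, so it avoids $F$.

Take a demand $(u,v)$ of width greater than $t$ with no witness in $\preceq$. It belongs to a cluster $C$. Let $w$ be its true witness, and name a *culprit* by the first rule that applies:

1. $u$, if $u$ is not busy;
2. $v$, if $v$ is not busy;
3. $w$, if $w$ is not busy;
4. $w$, otherwise.

Under rules 3 and 4, both $u$ and $v$ lie in $C$. Under rule 4, $w$ lies in another cluster, since otherwise it would be a witness in $\preceq$.

Collect together the demands with the same cluster, culprit, rule and type. These collections are bundles. Under rules 1 and 2 their members share an end, and under rules 3 and 4 we have $u\le w\le v'$ with $u,v'\in C$. Each culprit has at most 24 bundles per cluster.

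*Loads.* Consider a bundle with cluster $C$ and culprit $x$, and put $s=s(x)$. Each of its demands satisfies $u\le x\le v$. By (1), every member of $A$ is $x$ or has a true link to $x$. Likewise, every member of $B$ is $x$ or has a true link from $x$. Thus

$$t<\text{width}\le s+2.$$

If two virtual nodes are linked, their culprits are comparable in the same direction. That pair is not bulk, because a virtual node that is not out-large (or not in-large) has a culprit with the same property. So the culprits are equal or adjacent in $G$. If $j$ neighbors of $x$ are culprits for $C$, then

$$\text{load}\le\text{width}+48(j+1).\tag{B1}$$

*Culprits that are not busy.* Fix a true network satisfying Claim A.1(a) and $s(x)<\ell$ for all $x$, so that only the hiding is random. A node that is not busy has fewer than $\tau$ of its true links observed. Uniformly for $s=s(x)\ge t-1$,

$$\Pr[x\text{ not busy}]\le q^{s-\tau}(es/\tau)^\tau=q^se^{o(s)}.\tag{B2}$$

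Given $i$ nodes with at least $t-1$ true links each, choose $t-1$ links at each node. These make up between $i(t-1)/2$ and $it$ distinct entries. Hence

$$\Pr[\text{none of the }i\text{ nodes is busy}]\le q^{i(t-1)/2-i\tau}(e\tau)^{i\tau}\le q^{it/3}.\tag{B3}$$

*Culprits under rule 4.* Fix a node $y$ and a set $W$. Let $\mathcal E$ be the event that $y$ lies in a cluster $C$ and all nodes of $W$ lie in other clusters. Let $\sigma(w)$ count the true links between $w$ and $C^1$. We claim that

$$\mathbb E\left[\mathbf 1_{\mathcal E}\,q^{-\sum_{w\in W}\sigma(w)}\right]\le1.\tag{B4}$$

On $\mathcal E$, the set $W$ is at $\Gamma$-distance at least seven from $C$, so all the counted links are hidden.

Now recompute $y$'s cluster after hiding every entry involving $W$. This can remove only edges of $\Gamma$ whose ends are both within distance one of $W$, and it creates no edges or busy nodes. On $\mathcal E$, it therefore leaves $C$ and $C^1$ unchanged.

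The recomputed $C^1$ is disjoint from $W$ and is determined by the entries not involving $W$. Conditionally on those entries, all true links between it and $W$ are hidden with probability exactly $q$ to the power of their number. This proves (B4).

A rule-4 bundle has its slot inside $C^1$, so $t<\text{width}\le\sigma(w)$. In particular, (B4) shows that $i$ given nodes are all rule-4 culprits for $y$'s cluster with probability at most $q^{it}$.

*Summation.* Fix $x$ with $s=s(x)\ge t-1$. Any cluster for which $x$ is a culprit contains a node $y$ within $G$-distance two of $x$. There are at most $\ell^2=e^{o(s)}$ choices of $y$. Fix one, and put $i=\lceil s/\sqrt t\,\rceil$.

By (B3) and (B4), the probability that $j\ge2i$ in (B1) is at most

$$s^i(q^{it/3}+q^{it})\le2q^{s\sqrt t/4}.$$

All loads with culprit $x$ are $O(s)$, so this event contributes $o(1)$ to the expected cost.

When $j<2i$, the load is at most the width plus $o(s)$. By (B2), each bundle formed under rules 1–3 then has expected cost at most $q^{-s-2-o(s)}q^se^{o(s)}=e^{o(s)}$. By (B4) with $W=\{x\}$, the same bound holds under rule 4.

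The expected cost charged to $x$ is thus at most $e^{\gamma s/2}$. Averaging over networks with Claim A.3(a) gives a total of $O(\nu e^{-\gamma t/2})$. Markov's inequality completes the proof. ∎

## Appendix C: Serving the demands

Here $c\le0.4\ln n$, so $\nu\ge n^{0.2}$.

**Claim C.1.** *The following hold w.h.p.*

*(a) Whenever $|A|+|B|\le b$ and $\nu q^b\ge\ln^4n$, each pool contains $\Omega(\nu q^b)$ spare nodes $z$ of each required type for which $A\times\{z\}$ and $\{z\}\times B$ are entirely hidden.*

*(b) Let $r=\lceil\sqrt\nu\,\rceil$. For any pairwise disjoint sets $X_1,\dots,X_r,Y_1,\dots,Y_r$ of size at most $(\ln n)^{1/3}$, all entries between some $X_i$ and some $Y_j$ are hidden, in both directions.*

*Proof.* (a) Fix the true network. The nodes supplied by Claim A.1(c) are spare. Those outside $A\cup B$ qualify independently, each with probability at least $q^b$. Chernoff's bound gives failure probability $\exp(-\Omega(\ln^4n))$. Since $b=O(\ln n)$, there are only $\exp(O(\ln^2n))$ choices of $A$ and $B$.

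(b) For a fixed family, the $r^2$ pairs $(i,j)$ succeed independently, each with probability $n^{-o(1)}$. The failure probability is at most $\exp(-r^2n^{-o(1)})$, and there are at most $\exp(rn^{o(1)})$ families. ∎

Sharing a node among several demands creates new pairs and so enlarges other slots. The next claim limits this effect.

**Claim C.2.** *Throughout steps 4 and 5, every demand grouped in step 4 has width $(\ln n)^{o(1)}$, and every node has $(\ln n)^{O(1)}$ links.*

*Proof.* Call a node *shared* if it serves plain demands in step 4. A link between non-spare nodes comes from a chain that alternates pairs of the plan with passages through shared nodes. Any other spare node on the chain can be bypassed within the plan.

Suppose the chain leaves one shared node by way of a plain demand $(u,v)$ and enters the next by way of $(u',v')$. The node $v$ lies in no $C^1$, so $(v,u')\in Q$ by Claim B.1.

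The class of the shared nodes cannot decrease along the chain. If it stays the same, compare the two slots in $Q$. The set $A(u',v')$ contains $A(u,v)$, and it contains $v$ by (1). But $v\notin A(u,v)$, because $(u,v)$ is plain. Hence the pair (class, $|A|$), which is constant on a group, strictly increases in lexicographic order. Since $|A|\le T$, the chain has at most $3T$ passages.

A node is an end of fewer than $T$ plain demands. A shared node serves at most $T^2$ demands, and each of their ends has fewer than $T$ links in the plan. So each passage, forward or backward, multiplies the number of reachable non-spare nodes by at most $T^4$. A slot whose width in the plan is at most $t$ therefore contains $O(t(1+T^4)^{3T})=(\ln n)^{o(1)}$ non-spare nodes.

Now let $z$ be a spare node in the set $A$ of such a slot. Then $z$ serves a demand $(u',v')$ with $u'\preceq z\preceq v'\preceq u$. Both $u'$ and $v'$ lie in $A$, by (1) and because $u'$ is out-large exactly when $z$ is. The argument for $B$ is symmetric. Distinct spare nodes serve distinct demands, so their number is at most the square of the number of non-spare nodes in the slot. This proves the width bound.

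By Claim B.1, a non-spare node $x$ has polylogarithmically many links in the plan. The same multiplication bounds its later links to non-spare nodes. Each spare node linked to $x$ serves a demand with an end equal or linked to $x$, and each node is an end of fewer than $\ell$ demands. Finally, the links of a spare node lie in the slots of the polylogarithmically many demands that it serves. ∎

**Proof of Theorem 1.** Claim B.1 gives the running time, since all other steps take polynomial time. Assume the conclusions of the preceding claims. Bulk pairs avoid $F$ and have witnesses in the core, by Claim A.1. It remains to serve the demands. If $c>0.4\ln n$ there are none. Otherwise step 2 finds a plan of cost at most $\nu e^{-\gamma t/4}$.

In step 3, consider a bundle of load $b$. Serving it creates at most $b$ links. The cost bound gives $\nu q^b\ge e^{\gamma t/4}\ge\ln^4n$. Every earlier bundle contributes at least $q^{-b}$ to the cost, so at most $\nu q^be^{-\gamma t/4}$ nodes have been used. Claim C.1(a) supplies an unused node for which all the new links are hidden.

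In step 4 there are $O(T)$ groups. By Claim A.3(c), their allotments total at most $\nu/T+o(\nu)+O(T\nu^{0.9})=o(\nu)$. These nodes exist by Claim A.1(c).

Suppose a group still has $\nu^{0.9}$ unserved demands when step 4 stops. It also has at least $\nu^{0.9}$ allotted nodes below capacity. For each such demand, let $X=A\cup B$. For each such node $z$, let $Y$ consist of $z$ and the nodes linked to it. Serving the demand with $z$ creates new links only between $X$ and $Y$.

By Claim C.2, these sets have size $(\ln n)^{o(1)}$, and each meets only polylogarithmically many others. We can therefore choose $\lceil\sqrt\nu\,\rceil$ sets of each kind, all pairwise disjoint. Claim C.1(b) shows that another demand could have been served, which is a contradiction.

Only $O(T\nu^{0.9})$ demands reach step 5. By Claims C.2 and C.1(a), each has $\nu^{1-o(1)}$ suitable nodes in pool 3, so all are served. The final order contains $P$, avoids $F$, and has all the required witnesses. ∎

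## Appendix D: Mapping from SAT

We prove Theorem 3(b). Start with a formula having $N$ literal occurrences. The usual replacement of a variable by a cycle of implications lets us assume that each variable occurs at most three times. This increases $N$ by a constant factor.

**Routing.** Choose the least $\kappa\ge2$ with $4^\kappa\ge4N$. Use addresses $(i,j)\in\{0,1\}^\kappa\times\{0,1\}^\kappa$, in blocks of four that differ only in the last two bits of $j$. Give each clause its own starting block and each variable its own final block. Each occurrence $\sigma$ gets a distinct starting address in its clause's block and a distinct final address in its variable's block.

Beneš's theorem [12] routes any permutation of $b$-bit addresses in $2b-1$ rounds, acting on bits $1,\dots,b,\dots,1$ in turn. In each round, each item either flips the current bit or stays put, and addresses remain distinct. The routing can be computed in polynomial time.

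Apply this with $b=2\kappa$ and add an idle round at each end, for $D=4\kappa+1$ rounds. Let $(i_r,j_r)$ be the address of $\sigma$ after round $r$. Let $f_r\in\{0,1\}$ record whether it flipped, with $f_0=0$. Then $i_r=g_{r,f_r}(i_{r-1})$, for a permutation $g_{r,f}$ that does not depend on $\sigma$.

**Nodes and cells.** On one side, create *line nodes* labeled $(r,i,f)$ for $0\le r\le D$. They are *sources* for even $r$ and *sinks* for odd $r$. On the other side, create *middle nodes* labeled $(r,j,f)$ for $1\le r\le D$.

Occurrence $\sigma$ determines line nodes $L_r=(r,i_r,f_r)$ and middle nodes $M_r=(r,j_r,f_r)$. For $1\le r\le D$, it owns two *cells*,

$$a_r(\sigma)=\{L_{r-1},M_r\},\qquad b_r(\sigma)=\{L_r,M_r\}.$$

We read each cell as an arc from a source to a middle node, or from a middle node to a sink. All cells are distinct, because each determines $r$ and $(i_r,j_r)$.

Consider switching cells on or off subject to these requirements:

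1. In each clause, some occurrence has $a_1$ on.
2. For $1\le r<D$, at least one of $b_r(\sigma)$ and $a_{r+1}(\sigma)$ is on.
3. For complementary occurrences $\sigma$ and $\sigma'$, at least one of $b_D(\sigma)$ and $b_D(\sigma')$ is on.
4. The cells $a_r(\sigma)$ and $b_r(\sigma)$ are never both on.

**Claim D.1.** *These requirements can be met if and only if the formula is satisfiable.*

*Proof.* Given a satisfying assignment, switch on exactly the $a$-cells of true occurrences and the $b$-cells of false ones.

Conversely, if $a_1(\sigma)$ is on, requirements 4 and 2 alternately force $b_r(\sigma)$ off and $a_{r+1}(\sigma)$ on, until $b_D(\sigma)$ is off. By requirement 3, the occurrences with $a_1$ on include no complementary pair. Making them true satisfies every clause. ∎

**The table.** Each instance of requirements 1–3 involves the cells joining one line node $L$ to a set $U$ of middle nodes. Only $O(\kappa2^\kappa)$ sets $U$ occur. Under requirement 2, $U$ is determined by $M_r$ and $f_{r+1}$. Under requirements 1 and 3, it is a subset of the four middle nodes of a block.

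For each such $U$, add a source $s_U$ and a sink $t_U$ on the line side. Add one node $z$ on the middle side. There are now $n_0=O(\sqrt N\log N)$ nodes. Pad each side to $n/2$ nodes, and record the following entries.

- Every pair from a line source to a middle node, or from a middle node to a line sink, is in $F$ unless it is a cell.
- For every middle node $w\notin U$, both $(s_U,w)$ and $(w,t_U)$ are in $F$.
- Each instance of requirements 1–3 puts $(L,t_U)$ in $P$ if $L$ is a source, and $(s_U,L)$ in $P$ if $L$ is a sink.
- For all $r,i,f,f'$, the line nodes $(r-1,i,f')$ and $(r,g_{r,f}(i),f)$ form a pair in $F$, directed from source to sink.
- For every sink $y$, put $(y,z)$ in $P$ and $(z,y)$ in $F$. For every padding node $w$ on the middle side, put $(w,z)$ in $F$.

All other entries among the $n_0$ nodes are hidden. Each other entry involving a padding node may be either hidden or placed in $F$.

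**Claim D.2.** *The table is solvable if and only if requirements 1–4 can be met.*

*Proof.* Given a solution, switch a cell on when its pair percolates. The fourth group of entries enforces requirement 4.

Consider an entry $(L,t_U)$ or $(s_U,L)$ of $P$. It has a witness $w$ on the middle side. Since $w$ reaches a sink, and hence reaches $z$, the last group shows that $w$ is neither $z$ nor a padding node. The second group then gives $w\in U$. So one of the required cells is on.

Conversely, suppose the requirements are met. Open the cells that are on, the arcs $s_U\to w\to t_U$ for $w\in U$, and the arcs from all sinks to $z$. Open nothing else. Paths now run from sources to middle nodes to sinks to $z$. All of $P$ holds, and the only entries of $F$ that need checking are those in the fourth group.

Suppose that $(r-1,i,f')$ and $(r,g_{r,f}(i),f)$ are joined through a middle node. That node has level $r$, and the two cells are $a_r(\sigma)$ and $b_r(\sigma')$ for some occurrences $\sigma$ and $\sigma'$. Sharing the middle node gives them the same $j_r$ and the same $f_r=f$. Then

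$$i_r(\sigma)=g_{r,f}(i)=i_r(\sigma').$$

Addresses are distinct, so $\sigma=\sigma'$. This contradicts requirement 4. ∎

For a sufficiently small constant $a$, the condition $N\le ak/\ln^2k$ gives $n_0^2\le k/2$. In particular $n_0\le n/2$, so the padding is possible. At most $n_0^2\le h$ entries must be hidden. At most $n_0^2+n/2\le k\le n(n-1)-h$ entries must be observed. We can therefore set the optional entries so that exactly $h$ are hidden. This proves Theorem 3(b). ∎
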